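\documentclass[11pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fC}{\mathfrak C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}

\begin{document}
\allowdisplaybreaks

\title[D'Atri spaces and $\fC$-spaces of non-zero Euler characteristic]{Locally Homogeneous D'Atri Spaces and $\fC$-Spaces\\ of Non-Zero Euler Characteristic}
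\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C20, 53C25, 53C30}

\begin{abstract}
A Riemannian manifold is a D'Atri space if its local geodesic symmetries preserve volume, and a $\fC$-space if its Jacobi operators have constant eigenvalues along geodesics. Manifolds with homogeneous geodesics have both properties. We prove that for a closed locally homogeneous manifold of non-zero Euler characteristic, either property alone forces all geodesics of the universal cover to be homogeneous. The cover is then a product of normal homogeneous spaces, symmetric spaces, the flag manifolds $SO(2n+1)/U(n)$ and $Sp(n)/U(1)\cdot Sp(n-1)$, and their non-compact duals. This extends the classification of geodesic orbit spaces of positive Euler characteristic by Alekseevsky and Nikonorov. We also show that the first two odd Ledger conditions are not sufficient for this conclusion.
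\end{abstract}

\maketitle

\section{Introduction}

A Riemannian manifold is a {\bf GO-manifold} if each of its geodesics is an orbit of a one-parameter group of isometries. A homogeneous Riemannian space $G/H$ is a {\bf GO-space} if these one-parameter groups can be found in $G$, see \cite{KV}.

This property has two classical local consequences. First, a GO-manifold is a {\bf D'Atri space}: its local geodesic symmetries preserve the Riemannian measure \cite{KV84}. The study of such spaces goes back to J.E.~D'Atri and H.K.~Nickerson \cite{DN1,DN2} and is surveyed in \cite{KPV}. Second, a GO-manifold is a {\bf $\fC$-space} in the sense of J.~Berndt and L.~Vanhecke \cite{BV}: the eigenvalues of the Jacobi operator $R(\cdot,\dot\gamma)\dot\gamma$ are constant along every geodesic $\gamma$. Neither implication can be reversed, even for closed locally homogeneous manifolds. Compact quotients of groups of Heisenberg type with four-dimensional centre have both properties, but their universal covers are not GO-manifolds \cite{Kap,BTV}.

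D.V.~Alekseevsky and Yu.G.~Nikonorov \cite{AN}, extending the result of \cite{AA} on flag manifolds, classified the simply connected GO-spaces $G/H$ of positive Euler characteristic with $G$ compact and simple. Either the metric is normal, or the space is one of
\[
M_1=SO(2n+1)/U(n),\qquad M_2=Sp(n)/U(1)\cdot Sp(n-1),\qquad n\geq2,
\]
on which every invariant metric is a GO-metric. Compact GO-spaces have since been classified when $H$ is simple \cite{CNN} and, recently, when $G$ is simple and $H$ is arbitrary \cite{CCYZ}. These classifications start from the geodesic lemma, which is linear in the metric. The D'Atri condition and the $\fC$-condition are systems of non-linear curvature identities, and the classifications that we know for them concern small dimensions or individual spaces. Four-dimensional homogeneous D'Atri spaces are determined in \cite{AK}. The Wallach flag manifolds of dimensions $6$ and $12$ are treated in \cite{DN2,AM}, and the first Ledger condition on $SO(5)/T^2$ is studied in \cite{PR}.

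Our goal is to obtain the classification of \cite{AN} from either of the two local conditions, for both signs of the Euler characteristic. We prove (Theorem~\ref{main}) that \emph{a closed locally homogeneous Riemannian manifold with $\chi\neq0$ is a D'Atri space if and only if it is a $\fC$-space, and if and only if its universal cover is a GO-manifold}. The factors of the cover are normal homogeneous spaces, symmetric spaces, the spaces $M_1$, $M_2$ and their non-compact duals. The nilmanifolds above show that the assumption $\chi\ne0$ cannot be omitted. We also show that the D'Atri condition cannot be replaced by the Ledger conditions $L_3$ and $L_5$, which suffice in \cite{AK}.

Here is the idea of the proof. As in \cite{AN}, we pass to totally geodesic orbits of subgroups of small rank. The difficulty is that the D'Atri condition concerns only the product of the tangential and the normal Jacobi determinants of such an orbit. This product is an exponential polynomial, as Y.~Nikolayevsky \cite{Nik} observed for harmonic manifolds. We show that each factor is algebraic over the exponential polynomials. On suitable orbits, however, the geodesic equation is solved in elliptic functions, so that the first curvature traces of these orbits must be constant along geodesics. This reduces rank two to a few explicit families, which we examine directly. One more family, of rank three, passes all tests of rank two and is excluded separately. A short argument with root systems finishes the proof.

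Section~\ref{prelim} fixes notation. Section~\ref{tg} deals with totally geodesic orbits, and Section~\ref{fib} with metrics obtained by rescaling the fibres of a homogeneous fibration. Groups of rank two are treated in Section~\ref{rank2}. The main theorem is stated and proved in Section~\ref{final}.

\section{Preliminaries and notations}\label{prelim}

Let $M=G/H$, where $G$ is compact and connected. Fix an invariant inner product $\la\cdot,\cdot\ra$ on $\fg$, with norm $|\cdot|$, and let $\fg=\fh+\fm$ be the orthogonal decomposition. An invariant metric is given by $(X,Y)=\la AX,Y\ra$, where the {\bf metric endomorphism} $A$ of $\fm$ is symmetric and commutes with $\Ad_H$. In order to cover non-compact duals later, \emph{we assume only that $A$ is invertible}. Multiplying the metric by a non-zero constant does not affect any property considered below.

A curve $\gamma(t)=g(t)o$ with $v=g^{-1}\dot g\in\fm$ is a geodesic if and only if its momentum $p=Av$ satisfies the Euler equation
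\begin{equation}\label{euler}
\dot p=[p,v].
\end{equation}
Since $|p|$ is constant, the solutions are bounded and exist for all real $t$. A function on $\fm$ which is constant along all solutions will be called an {\bf integral}. We put
\[
R_v=R(\cdot,v)v,\qquad r_k(v)=\tr R_v^k,
\]
and denote by $\theta(v)$ the Jacobian determinant of $\exp_o$ at $v$. Thus $M$ is a $\fC$-space if all $r_k$ are integrals, and a D'Atri space if $\theta(-v)=\theta(v)$.

\begin{definition}
The space $M$ is {\bf admissible} if it is a D'Atri space or a $\fC$-space.
\end{definition}

Let $E$ be a non-degenerate parallel subbundle of rank $d$ along $\gamma$ which is invariant under the Jacobi operator. Write $R(t)$ for this operator in a parallel frame of $E$. Define $J(s,t)$ by
\[
\partial_t^2J+R(t)J=0,\qquad J(s,s)=0,\qquad \partial_tJ(s,s)=1,
\]
and call $F_E(s,t)=\det J(s,t)$ the {\bf Jacobi determinant} of $E$. If $Y_0$, $Y_1$ are the matrix solutions with initial data $(1,0)$, $(0,1)$ at $t=0$, then
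\begin{equation}\label{kernel}
J(s,t)=Y_1(t)Y_0(s)^*-Y_0(t)Y_1(s)^*,
\end{equation}
with adjoints taken with respect to the metric. Hence $F_E(t,s)=(-1)^dF_E(s,t)$, and the analytic functions $F_E(s,\cdot)$ span a finite-dimensional space. With $r=\tr R(s)$, one has the standard expansion
\begin{equation}\label{ledger}
\log\frac{F_E(s,s+\tau)}{\tau^d}=-\frac r6\,\tau^2-\frac{\dot r}{12}\,\tau^3-\Big(\frac{\ddot r}{40}+\frac{\tr R(s)^2}{180}\Big)\tau^4+O(\tau^5).
\end{equation}
For $E=TM$ we omit the index, so that $F(s,s+\tau)=\tau^{\dim M}\theta(\tau v(s))$.

An {\bf exponential polynomial} is a linear combination of functions $t^je^{\lambda t}$ with $\lambda\in\mathbb C$. The next lemma is essentially known, see \cite{KPV,Nik}.

\begin{lemma}\label{datri}
The space $M$ is a D'Atri space if and only if $\theta$ is an integral. In this case $r_1$ and $r_2$ are integrals, and along each geodesic $F(s,t)=f(t-s)$ for an exponential polynomial $f$.
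\end{lemma}

\begin{proof}
By the symmetry of $F$, the function $\theta$ is even if and only if $F(s,s+\tau)=F(s-\tau,s)$ along all geodesics. This holds if $\theta$ is an integral. Conversely, suppose that it holds, and write $F(s,s+\tau)=\sum u_k(s)\tau^k$. If $u_k$ were the first non-constant coefficient, comparison of the terms in $\tau^{k+1}$ would give $\dot u_k=0$. So $F(s,t)=f(t-s)$.

The translates of $f$ span a finite-dimensional space, so $f$ satisfies a linear differential equation with constant coefficients. The claim about $r_1$ and $r_2$ follows from \eqref{ledger}.
\end{proof}

The Ledger conditions $L_3$ and $L_5$ together say precisely that $r_1$ and $r_2$ are integrals.

We need two curvature formulas. Let $\{e_i\}$ be an orthonormal basis of $(\fm,\la\cdot,\cdot\ra)$ with $Ae_i=x_ie_i$. Then \cite[7.38]{Bes}
\begin{equation}\label{ricci}
r_1(v)=-\frac12\tr_{\fg}(\ad v)^2-\frac12\sum_{i,j}\frac{x_j}{x_i}\la v,[e_i,e_j]\ra^2+\frac14\sum_{i,j}\frac{\la p,[e_i,e_j]\ra^2}{x_ix_j}.
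\end{equation}

\begin{lemma}\label{jacobi}
Let $AX=\lambda X$. Define operators on $\fm$ by
\[
DY=[X,Y]_\fm,\qquad PY=-[X,[X,Y]_\fh],\qquad S=\tfrac12(A^{-1}DA-D-\lambda A^{-1}D).
\]
Then $R_X=-S^2-[D,S]+P$.
\end{lemma}

\begin{proof}
The Nomizu operator of the Levi-Civita connection is given by
\[
2\Lambda_YX=[Y,X]_\fm+A^{-1}[Y,AX]_\fm+A^{-1}[X,AY]_\fm .
\]
Thus $\Lambda_YX=SY$, $\Lambda_X=S+D$ and $\Lambda_XX=0$. Substitute these into
$R(Y,X)=[\Lambda_Y,\Lambda_X]-\Lambda_{[Y,X]_\fm}-\ad[Y,X]_\fh$.
\end{proof}

\section{Totally geodesic orbits in an admissible space}\label{tg}

Let $G'\subset G$ be a closed connected subgroup such that $\fg'=\fh'+\fm'$, where $\fh'\subset\fh$, $\fm'\subset\fm$ and $A\fm'=\fm'$. By \eqref{euler}, the orbit $N=G'o$ is totally geodesic (cf.\ \cite{AN}). The term {\bf totally geodesic orbit} will always refer to this situation. We write $r_k^N$ and $\theta^N$ for the functions attached to $N$.

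Along a geodesic of $N$, the tangent and normal bundles of $N$ are parallel and invariant under the Jacobi operator. Their Jacobi determinants $F_1$, $F_2$ satisfy $F=F_1F_2$. If $M$ is a $\fC$-space, then so is $N$, because the characteristic polynomial of its Jacobi operator varies continuously and divides a fixed polynomial. In the following two lemmas we therefore need to consider only D'Atri spaces.

\begin{lemma}\label{elliptic}
Let $N$ be a totally geodesic orbit in an admissible space, and let $k\in\{1,2\}$. If $r_k^N(v(t))$ is an elliptic function of $t$ along a geodesic of $N$, then it is constant.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the field of fractions of the ring of complex-valued analytic functions on $\mathbb R$. Let $\mathcal K\subset\mathcal M$ consist of the elements which are algebraic over the field generated by the exponential polynomials. This is a field closed under differentiation.

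Let $V_i$ be the complex span of the functions $F_i(s,\cdot)$. Analytic functions have no zero divisors, so multiplication defines a morphism
\[
\mu\colon\mathbb P(V_1)\times\mathbb P(V_2)\longrightarrow\mathbb P(V_1V_2),
\]
where $V_1V_2$ is the span of the products. This morphism is finite, because $\mu^*\mathcal O(1)=\mathcal O(1,1)$ is ample. Regard $([F_1(s,\cdot)],[F_2(s,\cdot)])$ as a point with coordinates in $\mathcal M$. By Lemma~\ref{datri}, its image is $[f(\cdot-s)]$. The coordinates of $f(\cdot-s)$ in a basis of $V_1V_2$ are linear combinations of finitely many values $f(t_l-s)$, so they are exponential polynomials in $s$. By finiteness, the coordinates $a_i(s)$ of $F_1(s,\cdot)$ in a basis of $V_1$ have ratios in $\mathcal K$.

The $a_i$ are linearly independent, and by the symmetry of $F_1$ they form a basis of $V_1$. Hence
\[
F_1(s,t)=a_1(s)a_1(t)\sum c_{ij}f_i(s)f_j(t),\qquad f_i=a_i/a_1\in\mathcal K,\quad c_{ij}\in\mathbb C.
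\]
The expansion of $F_1(s,s+\tau)$ begins with $\tau^{\dim N}$, so $a_1^{-2}\in\mathcal K$ and thus $a_1\in\mathcal K$. All coefficients of this expansion therefore lie in $\mathcal K$. By \eqref{ledger}, so does $\phi(t)=r_k^N(v(t))$.

So there is a relation $\sum_{j=0}^mE_j\phi^j=0$ with exponential polynomials $E_j$ and $E_m\ne0$. It persists on $\mathbb C$, and every pole of $\phi$ is a zero of $E_m$. A non-zero function of exponential type has $O(\varrho)$ zeros in the disc of radius $\varrho$, whereas the number of poles of a non-constant elliptic function grows like $\varrho^2$. Hence $\phi$ is constant.
\end{proof}

\begin{definition}
The orbit $N$ is {\bf two-step} if there is a subalgebra $\fh'\subset\fk\subset\fg'$ such that
\[
\la A^{-1}p,p\ra=\la C_0p,p\ra+\la C_1p_\fk,p_\fk\ra,\qquad p\in\fm',
\]
where $C_0$ and $C_1$ are symmetric operators on $\fg'$ and $\fk$ commuting with $\ad\fg'$ and $\ad\fk$, respectively.
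\end{definition}

The geodesics of a two-step orbit through $o$ are the curves $g(t)o$ with
\begin{equation}\label{twostep}
g(t)=\exp(tC_0p)\exp(tC_1p_\fk),
\end{equation}
cf.\ \cite{AS}. Indeed, $p(t)=\Ad(\exp(-tC_1p_\fk))p$ has constant $\fk$-component, so it stays in $\fm'$. It satisfies $\dot p=[p,g^{-1}\dot g]$, and the $\fm'$-component of $g^{-1}\dot g=C_0p(t)+C_1p_\fk$ is $A^{-1}p(t)$. This is \eqref{euler} written for an arbitrary lift.

\begin{lemma}\label{hered}
A two-step totally geodesic orbit in an admissible space is admissible.
\end{lemma}

\begin{proof}
Trivialize the tangent and normal bundles along a geodesic of $N$ by means of \eqref{twostep}. The equations of parallel transport and the Jacobi equation have entire coefficients, so $F_1$ and $F_2$ are entire on $\mathbb C^2$. The Jacobi fields of $N$ are obtained by varying $p$ in \eqref{twostep} and by translating with $G'$. Their components are thus exponential polynomials. By \eqref{kernel}, $s\mapsto F_1(s,s+\tau)$ is an exponential polynomial.

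If $\tau$ is real and $f(\tau)\ne0$, this function has no complex zeros, since $F_1F_2=f(\tau)$. By Hadamard's theorem it equals $ce^{\lambda s}$. For real $s$ it equals $\tau^{\dim N}\theta^N(\tau v(s))$, which is real and bounded. Hence $\lambda=0$. By continuity in $\tau$, the function $\theta^N$ is an integral, and Lemma~\ref{datri} applies.
\end{proof}

\section{Some non-admissible fibrations}\label{fib}

\subsection{A necessary condition}

Let $H\subset K\subset G$ and $\fm=\fn+\fq$, where $\fn=\fk^\perp$ and $\fk=\fh+\fq$. Suppose that $A=1$ on $\fn$, and that $\mathcal A=A|_\fq$ extends to an invertible symmetric operator on $\fk$ which commutes with $\ad\fk$. Such a space is two-step. We call $\mathcal A$ the {\bf fibre scaling}.

\begin{lemma}\label{limit}
The restriction to $\fn$ of a continuous integral is invariant under $\exp((1-\mathcal A^{-1})\fq)$.
\end{lemma}

\begin{proof}
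For $X\in\fn$ and $Z\in\fq$, the solution of \eqref{euler} starting at $p=X+\varepsilon Z$ reaches the point $\Ad(\exp((1-\mathcal A^{-1})Z))X+\varepsilon Z$ at time $1/\varepsilon$. Let $\varepsilon\to0$.
\end{proof}

In particular, suppose that $\mathcal A$ is a scalar $s\ne1$ and that $H$ and $\exp\fq$ generate $K$. Then all continuous $H$-invariant integrals are $K$-invariant on $\fn$.

For $X\in\fn$ put
\[
L=\pr_\fn\ad X|_\fn,\quad B=\pr_\fq\ad X|_\fn,\quad W=B^*\mathcal AB,\quad \bar R=-\tfrac14L^2+B^*B+P,
\]
where adjoints now refer to $\la\cdot,\cdot\ra$. The operator $\bar R$ is the Jacobi operator of the normal metric on $G/K$. Both $L$ and $\bar R$ depend $K$-equivariantly on $X$. If $\mathcal AZ_a=s_aZ_a$ for an orthonormal basis of $\fq$, then $W=\sum s_a[Z_a,X]\otimes[Z_a,X]$. Lemma~\ref{jacobi} gives
\begin{equation}\label{block}
R_X=\begin{pmatrix}\bar R-\frac34W&\frac14LB^*\mathcal A\\[2pt]-\frac14BL&\frac14BB^*\mathcal A\end{pmatrix},
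\end{equation}
and consequently
\begin{equation}\label{traces}
r_1(X)=\tr\bar R-\tfrac12\tr W,\qquad
r_2(X)=\tr\bar R^2-\tfrac32\tr\bar RW+\tfrac58\tr W^2-\tfrac18\tr L^2W.
\end{equation}

\subsection{Five fibrations with a group of rank two}

\begin{proposition}\label{five}
Let $T$ denote a maximal torus. For the following triples $(G,K,H)$ and fibre scalings, the space $G/H$ is not admissible:
\begin{enumerate}
\item[$i)$] $(SU(3),U(2),T)$, with $\mathcal A=s\ne1$;
\item[$ii)$] $(SO(5),SO(3)\times SO(2),T)$, with $\mathcal A=s\ne1$;
\item[$iii)$] $(SO(5),SO(4),T)$, with scalars $(s_+,s_-)\ne(1,1)$ on the two simple ideals of $\fk$;
\item[$iv)$] $(G_2,SU(3),U(2))$, with $\mathcal A=s\ne1$;
\item[$v)$] $(G_2,SU(3),T)$, with $\mathcal A=s\ne1$.
\end{enumerate}
\end{proposition}

\begin{proof}
In each case we show that $r_1$ or $r_2$ violates Lemma~\ref{limit}. We take $|X|=1$. In $i)$--$iv)$ we omit positive constant factors. In $i)$--$iii)$ the base is symmetric, so $L=0$.

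$i)$ Here $\fn=\mathbb C^2$, and $\bar R=1+3\pr_{\mathbb RiX}$ on $X^\perp$. The space $\fq$ is spanned by two anticommuting off-diagonal complex structures $J_1,J_2\in\mathfrak{su}(2)$, and $W$ is $s$ times the projection onto the span of $J_1X$, $J_2X$. So $\tr W^2$ is constant. But $\tr\bar RW=s(2+3\sum\la J_aX,iX\ra^2)$ equals $2s$ at $(1,0)$ and $5s$ at $(1,1)/\sqrt2$.

$ii)$ Here $\fn=\mathbb R^3\otimes\mathbb R^2$. For $X=e\otimes e'$ with unit vectors $e$, $e'$ we have $\tr W=s(1+\la e,e_0\ra^2)$, where $e_0$ is a unit vector fixed by $T$. This is not $SO(3)$-invariant.

$iii)$ Here $\fn=\mathbb H$, and $\bar R=1$ on $X^\perp$. The space $\fq$ acts by left and right multiplications by $j$ and $k$. Hence $W=s_+\Pi_++s_-\Pi_-$, where $\Pi_+$ and $\Pi_-$ project onto $\{X,iX\}^\perp$ and $\{X,Xi\}^\perp$. So $\tr\bar RW$ is constant, while
\[
\tr W^2=2s_+^2+2s_-^2+2s_+s_-(1+\la iX,Xi\ra^2)
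\]
is not. The transformations in Lemma~\ref{limit} generate a group containing a factor $SU(2)$ of $SO(4)$, which is transitive on the unit sphere.

$iv)$ Here $\fn=\mathbb C^3$. Both root planes of $\fq$ move the coordinate axis preserved by $U(2)$, and exactly one of them moves each of the other axes. So $\tr W$ takes the values $2s$ and $s$.

$v)$ Normalize the weights $\alpha_1,\alpha_2,\alpha_3$ of $\fn=\mathbb C^3$ by $|\alpha_i|^2=4/3$. The base is the round sphere $S^6$, with $\bar R=4/3$ on $X^\perp$. The operator $-L^2$ is $4/3$ on $(\mathbb CX)^\perp$ and $0$ on $\mathbb CX$, see \eqref{g2br} below. So $B^*B+P$ is $1$ on $(\mathbb CX)^\perp$ and $4/3$ on $\mathbb RiX$. With $z=\sum|X_i|^4$ we have $\tr P=4/3$ and
\[
\tr P^2=\sum|X_i|^2|X_j|^2\la\alpha_i,\alpha_j\ra^2=\tfrac49+\tfrac43z,\qquad
\la PiX,iX\ra=\Big|\sum|X_i|^2\alpha_i\Big|^2=2z-\tfrac23 .
\]
It follows that $\tr W$ and $\tr W^2$ are constant, and that $-\tr L^2W=\mathrm{const}+\frac83sz$. Thus $r_2=\mathrm{const}+sz/3$, which is not $SU(3)$-invariant.
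\end{proof}

\subsection{A fibration with the group $Sp(3)$}

\begin{proposition}\label{sp3}
Let $G=Sp(3)$, $K=Sp(1)^3$, $H=U(1)\times Sp(1)^2$, and let $\mathcal A=s$ with $0<s\ne1$. Then $r_1$ and $r_2$ are integrals, but $G/H$ is not admissible.
\end{proposition}

\begin{proof}
The space $\fn$ consists of the skew-Hermitian quaternionic matrices $(x_{ab})$ with zero diagonal, and $\fq$ is spanned by $jE_{11}$, $kE_{11}$. Write $p=X+Z$ with $X\in\fn$, $Z\in\fq$.

A multihomogeneous $Sp(1)^2$-invariant polynomial has degrees of equal parity in $x_{12}$, $x_{23}$, $x_{31}$. If it involves only two of them, it depends on these only through their norms. If it is linear in all three, it is linear in $w=x_{12}x_{23}x_{31}$. The polynomials $r_1$ and $r_2$ have degree at most four. They are invariant under $H$ and under conjugation by $\diag(j,1,1)$, which changes the sign of $\la w,iZ\ra$. Hence they are polynomials in $|x_{ab}|^2$, $|Z|^2$ and $\la w,Z\ra$. These are integrals, since the flow of \eqref{euler} is conjugation by $\exp(t(1-1/s)Z)$.

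Now let $\Omega$ be the real matrix with zeros on the diagonal and ones elsewhere. The vectors $i\Omega$ and $j\Omega$ are conjugate under $K$. By Lemma~\ref{limit}, it suffices to show that $r_3(i\Omega)\ne r_3(j\Omega)$ and that $\theta(\tau i\Omega)\not\equiv\theta(\tau j\Omega)$.

Let $X=\iota\Omega$, and let $\kappa\perp\iota$, where $\iota$, $\kappa$ are unit imaginary quaternions. For a real diagonal matrix $\Delta$ we have
\[
[X,\kappa\Delta]=\iota\kappa(\Omega\Delta+\Delta\Omega),\qquad [X,\iota\Delta]=-[\Omega,\Delta].
\]
The algebra $\fk$ is spanned by vectors $z$ of the four types below, and different types generate orthogonal $\ad X$-invariant subspaces. With $y=[X,z]$, matrix multiplication gives
\[
\begin{array}{l|l|l|c}
z&\text{brackets}&\bar R&\Gamma\\\hline
\kappa\Delta,\ \Delta\text{ scalar}&[X,y]=2\iota y-8z&9\text{ on }y,\ \iota y&(h_4+2h_2)/3\\
\kappa\Delta,\ \tr\Delta=0&[X,y]=-\iota y-2z&9/4\text{ on }y,\ \iota y&(2h_1+h_2)/3\\
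\iota\Delta,\ \Delta\text{ scalar}&y=0&&1\\
\iota\Delta,\ \tr\Delta=0&[X,y]=Ly-6z,\ [X,Ly]=-3y&27/4\text{ on }y,\ \ 3/4\text{ on }Ly&(1+2h_3)/3
\end{array}
\]
The last column is explained below. The scalar and traceless parts of $E_{11}$ have squared norms $1/3$ and $2/3$. Therefore
\[
\begin{array}{c|ccccc}
z&\la y,y\ra&\la\bar Ry,y\ra&\la L^2y,y\ra&\la\bar R^2y,y\ra&\la L\bar RLy,y\ra\\\hline
\kappa E_{11}&4&27&-12&891/4&-99\\
\iota E_{11}&4&27&-12&729/4&-9
\end{array}
\]
For $\iota=i$, both basis vectors of $\fq$ are of the first kind, and $BLB^*$ is multiplication by $4i$. For $\iota=j$, there is one basis vector of each kind, and $BLB^*=0$. In both cases $W^2=4sW$. By \eqref{block}, the only terms of $r_3$ which differ in the two cases are
\[
-\tfrac94\tr\bar R^2W-\tfrac3{16}\tr L\bar RLW+\tfrac9{64}\tr(LW)^2 .
\]
We obtain $r_3(i\Omega)-r_3(j\Omega)=-\frac{297}4s-\frac92s^2\ne0$. So $G/H$ is not a $\fC$-space.

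Put $\varepsilon=1/s-1$. By \eqref{twostep}, the exponential map sends the momentum $p$ to $\exp(p)\exp(\varepsilon p_\fq)o$. Hence
\[
\theta(\tau X)=s^2\det\big(\pr_\fm\Psi|_\fm+\varepsilon\pr_\fq\big),\qquad \Psi=\frac{1-e^{-\tau\ad X}}{\tau\ad X}.
\]
For small $\tau$, the Schur complement of the $\fn$-block of $\Psi$ is $\Gamma^{-1}$, where
\[
\Gamma=\pr_\fk\Psi^{-1}|_\fk=\pr_\fk\,\tfrac{\tau\ad X}2\coth\tfrac{\tau\ad X}2\,\big|_\fk .
\]
Thus
\[
\theta(\tau X)=s^2\det(\pr_\fn\Psi|_\fn)\det(\pr_\fq\Gamma^{-1}|_\fq+\varepsilon),
\]
and the first determinant is $K$-invariant. Diagonalizing $\ad X$ in each row of the first table gives the eigenvalues of $\Gamma$ listed there, with $h_m=\frac{m\tau}2\cot\frac{m\tau}2$. The second determinant is therefore $(\Sigma_++\varepsilon)^2$ for $\iota=i$ and $(\Sigma_++\varepsilon)(\Sigma_-+\varepsilon)$ for $\iota=j$, where
\[
\Sigma_+=\frac1{h_4+2h_2}+\frac2{2h_1+h_2},\qquad \Sigma_-=\frac13+\frac2{1+2h_3}.
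\]
These meromorphic functions of $\tau$ are different, since they tend to $0$ and $1/3$ as $\tau\to\infty$ along the imaginary axis. Also $\Sigma_++\varepsilon=1/s\neq0$ at $\tau=0$. So $G/H$ is not a D'Atri space.
\end{proof}

\section{Groups of rank two}\label{rank2}

\subsection{Root planes and the real orbit}

From now on $G$ is simple, and $H$ is connected and contains a maximal torus $T$. The root system is a disjoint union $\mathcal R=\mathcal R_H\cup\mathcal R_M$, where $\mathcal R_H$ is the root system of $H$. On the root plane of $\alpha\in\mathcal R_M$, the operator $A$ is a scalar $x_\alpha=x_{-\alpha}$, the {\bf value} of $\alpha$. Roots of $\mathcal R_M$ which differ by a root of $H$ have the same value. We put $c_\alpha=1/x_\alpha$ and impose the following sign rule, which is automatic for Riemannian metrics.
\begin{enumerate}
\item[(S)] Some homomorphism from the root lattice to $\{\pm1\}$ is equal to $1$ on $\mathcal R_H$ and to the sign of $x_\alpha$ at each $\alpha\in\mathcal R_M$.
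\end{enumerate}
Every closed symmetric subsystem of $\mathcal R$ generates a subgroup with a totally geodesic orbit $M'$.

Choose orthonormal bases $e_\alpha$, $f_\alpha$ of the root planes coming from a Weyl basis. Then, for $\beta\ne\pm\gamma$,
\begin{equation}\label{weyl}
\sqrt2\,[e_\beta,e_\gamma]=N_{\beta,\gamma}e_{\beta+\gamma}-N_{\beta,-\gamma}e_{\beta-\gamma},\qquad
\sqrt2\,[f_\beta,f_\gamma]=-N_{\beta,\gamma}e_{\beta+\gamma}-N_{\beta,-\gamma}e_{\beta-\gamma}.
\end{equation}
The vectors $e_\alpha$ of the subsystem span the fixed subalgebra of its Chevalley involution. This subalgebra defines a totally geodesic orbit $N\subset M'$, the {\bf real orbit}.

For $v=\sum v_\alpha e_\alpha$ tangent to $N$, let $\pi_{\beta\gamma}(v)$ be the product of the two summands of $\la v,[e_\beta,e_\gamma]\ra$ given by \eqref{weyl}. Then
\[
\la v,[f_\beta,f_\gamma]\ra^2-\la v,[e_\beta,e_\gamma]\ra^2=-4\pi_{\beta\gamma}(v),
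\]
and $\pi_{\beta\gamma}=0$ if $\beta$ or $\gamma$ is long. Suppose that the roots of $H$ in the subsystem are long, and put $\varphi(a,b)=(a-b)^2/(ab)$. Formula \eqref{ricci}, applied to $M'$ and to $N$, yields
\begin{equation}\label{I}
I:=r_1^{M'}-2r_1^N=\sum_\alpha|\alpha|^2v_\alpha^2+2\sum_{\{\beta,\gamma\}}\big(\varphi(c_\beta,c_\gamma)\pi_{\beta\gamma}(v)-c_\beta c_\gamma\pi_{\beta\gamma}(p)\big).
\end{equation}
The sums run over the positive roots of the subsystem which lie in $\mathcal R_M$, and over unordered pairs of distinct such roots. The first sum comes from the brackets with $\ft$ in the Killing form.

\subsection{Types $A_2$ and $B_2$}

\begin{proposition}\label{ab}
Let $M$ be admissible and satisfy {\rm(S)}. In a closed subsystem of type $A_2$ or $B_2$, all roots of $\mathcal R_M$ have the same value, unless the type is $B_2$ and the subsystem meets $\mathcal R_H$ in exactly one pair of opposite roots, which are long.
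\end{proposition}

\begin{proof}
Outside the stated exception, $M'$ is a point or is isotropy irreducible, unless the subsystem is disjoint from $\mathcal R_H$. So let $M'=SU(3)/T^2$ or $M'=SO(5)/T^2$.

In type $B_2$, let $e_1$, $e_2$ correspond to the short roots, normalized to length $1$, and let $e_\pm$ correspond to the long roots. Let $c_1$, $c_2$, $c_\pm$ be the inverse values. With suitable signs, the vectors $e_1$, $e_2$, $e_3=(e_++e_-)/\sqrt2$ satisfy $[e_1,e_2]=e_3$ cyclically and commute with $e_0=(e_+-e_-)/\sqrt2$. Put
\[
c_3=\tfrac12(c_++c_-),\qquad \delta=\tfrac12(c_+-c_-),\qquad m=\frac{c_3}{c_+c_-},\qquad \varphi=\varphi(c_1,c_2).
\]
By (S), $c_+$ and $c_-$ have the same sign, so $c_3\ne0$. On the real orbit,
\[
\la A^{-1}p,p\ra=c_1p_1^2+c_2p_2^2+c_3(p_3^2+p_0^2)+2\delta p_0p_3 .
\]
In type $A_2$ the real orbit has the same description, with $\delta=0$, $m=1/c_3$ and no $e_0$.

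Suppose that $c_1\ne c_2$, and that either $\delta\ne0$ or $c_3\notin\{c_1,c_2\}$. The functions $p_0$, $|p|^2$ and $\la A^{-1}p,p\ra$ are integrals. So along a solution, with $z=p_3$,
\[
(c_1-c_2)p_1^2=k_1-(c_3-c_2)z^2-2\delta p_0z,\qquad (c_2-c_1)p_2^2=k_2-(c_3-c_1)z^2-2\delta p_0z,
\]
where the constants $(k_1,k_2,p_0)$ range over a set with non-empty interior. Since $\dot z=(c_2-c_1)p_1p_2$, the function $\dot z^2$ is minus the product of the two right-hand sides. For generic solutions this is a polynomial of degree $3$ or $4$ with simple roots, and $z$ is elliptic. By \eqref{ricci}, both $r_1^N$ and $r_1^{M'}$ are polynomials in $z$ along the solution. By Lemma~\ref{elliptic} and continuity, $r_1^N$ and $I$ are integrals on $N$.

A quadratic form
\[
(\lambda c_1+\mu)p_1^2+(\lambda c_2+\mu)p_2^2+\rho_3p_3^2+2\rho_0p_0p_3+\mathrm{const}\cdot p_0^2
\]
is an integral if and only if
\begin{equation}\label{crit}
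\rho_3=\lambda c_3+\mu,\qquad \rho_0=\lambda\delta .
\end{equation}
Formulas \eqref{ricci} and \eqref{I} give
\[
\begin{array}{c|c|c}
&r_1^N&I\ \ (\text{type }B_2)\\\hline
\lambda&c_1+c_2-\frac12c_1c_2m-\frac12c_3(\varphi+4)&c_1+c_2\\
\mu&c_3(c_1+c_2)-c_1c_2&-c_1c_2\\
\rho_3&\frac12(c_1c_2-\varphi c_3^2)&4c_3^2-\frac12(4-\varphi)c_+c_--\frac12c_1c_2\\
\rho_0&-\frac12\varphi c_3\delta&4c_3\delta
\end{array}
\]
If $\delta=0$, the first equation \eqref{crit} for $r_1^N$ reads $(c_3-c_1)(c_3-c_2)=0$, a contradiction. If $\delta\ne0$, the equations for $I$ give $c_1+c_2=4c_3$ and $c_1c_2m=(4-\varphi)c_3$. The second equation for $r_1^N$ then becomes $\varphi c_3=0$, again a contradiction.

Hence $c_1=c_2$, or $\delta=0$ and $c_3\in\{c_1,c_2\}$. If the values are not all equal, then up to scale $M'$ is one of the spaces $i)$--$iii)$ of Proposition~\ref{five}. These are two-step and not admissible, contrary to Lemma~\ref{hered}.
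\end{proof}

\subsection{Type $G_2$}

\begin{proposition}\label{g2}
Let $M=G_2/H$ be admissible and satisfy {\rm(S)}, and suppose that $A$ is not scalar. Then $H=U(2)\subset SU(3)$, and up to scale the metric is the symmetric metric of the quadric $SO(7)/(SO(2)\times SO(5))$.
\end{proposition}

\begin{proof}
If $\mathcal R_H$ has rank two, then $M$ is isotropy irreducible. If $\mathcal R_H$ is a pair of short roots, there are two isotropy summands. Each contains a long root plane, so $A$ is scalar by Proposition~\ref{ab} applied to the long roots. Thus $H=T$, or $H=U(2)$ and $\mathcal R_H$ is a pair of long roots. In both cases the long roots of $\mathcal R_M$ have a common value, which we scale to $1$. For $H=T$, the rule (S) forces all values to be positive, because three long roots add up to zero and the long roots generate a sublattice of index $3$.

\smallskip
\emph{Step 1: the real orbit.} Normalize the squared root lengths to $4$ and $4/3$, and put $\omega=2/\sqrt3$. Up to sign, the vectors $e_\alpha$ are $U_1,U_2,U_3$ for the long roots and $V_1,V_2,V_3$ for the short roots, with
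\begin{equation}\label{g2br}
[U_i,U_j]=U_k,\quad [U_i,V_j]=[V_i,U_j]=V_k,\quad [V_i,V_j]=U_k+\omega V_k,\quad [U_i,V_i]=0
\end{equation}
for cyclic $(i,j,k)$. This is the real part $\mathfrak{so}(3)+\mathbb R^3$ of $\fg_2=\mathfrak{su}(3)+\mathbb C^3$. Let $A^{-1}V_i=c_iV_i$ and $p=\sum(u_iU_i+y_iV_i)$. For $H=U(2)$ we take $U_3\in\fh$, so that $c_1=c_2$ and $u_3=0$. With $\hat y_i=(c_i-1)y_i$, equation \eqref{euler} becomes
\begin{equation}\label{g2euler}
\dot u=y\times\hat y,\qquad \dot y=(u+\omega y)\times\hat y .
\end{equation}
The forms $\mathcal C_1=|u|^2+|y|^2$ and $\mathcal C_2=2u\cdot y+\omega|y|^2$ are invariant under the algebra \eqref{g2br}, so they are integrals. Formula \eqref{I} reads
\[
I=\sum_i\big(4u_i^2+\omega^2c_i^2y_i^2-2\omega\beta_iu_iy_i\big),\qquad \beta_i=c_jc_k-c_i\varphi(c_j,c_k).
\]
Since $r_1^M$ is an integral, $I$ is constant along any solution along which $r_1^N$ is constant.

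Suppose that $H=T$ and that the $c_i$ are distinct. For $b=1/\sqrt3$ and for $b=-\sqrt3$, the subspace $u=by$ is invariant under \eqref{g2euler}. On it we get the rigid body equation $\dot y=(b+\omega)y\times\hat y$, whose generic solutions are elliptic. By Lemma~\ref{elliptic}, $I$ is an integral on both subspaces. Hence $\omega c_i^2-2b\beta_i$ is an affine function of $c_i$ for both values of $b$. Then so is $c_i^2$, which is impossible for three distinct numbers.

We may therefore assume in both cases that $c_1=c_2=a$ and $c_3=c$. By Proposition~\ref{five} $iv)$, $v)$, we have $c\ne a$.

\smallskip
\emph{Step 2: $r_1^N$ and $r_2^N$ are integrals.} If $a=1$, then $N$ is two-step, with $\fk$ spanned by $U_3$, $V_3$, and Lemma~\ref{hered} applies. Let $a\ne1$, and put
\[
\kappa=\frac{c-1}{a-1}\ne1,\qquad u'=(u_1,u_2),\qquad y'=(y_1,y_2),\qquad z=y_3 .
\]
The function $u_3$ is an integral. Using $\mathcal C_1$, $\mathcal C_2$ and the energy, we find that along a solution
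\begin{equation}\label{g2red}
|u'|^2=k_1+(\kappa-1)z^2,\qquad u'\cdot y'=k_2-u_3z+\tfrac\omega2(\kappa-1)z^2,\qquad |y'|^2=k_3-\kappa z^2,
\end{equation}
where $(k_1,k_2,k_3)$ ranges over a set with non-empty interior. Moreover,
\[
\dot z=(a-1)(u_1y_2-u_2y_1),\qquad \dot z^2=(a-1)^2\big(|u'|^2|y'|^2-(u'\cdot y')^2\big).
\]
In the last bracket, the coefficients of $z^4$ and $z^3$ are $-(\kappa-1)(4\kappa-1)/3$ and $\omega(\kappa-1)u_3$. For generic $k_2$, $k_3$, varying $k_1$ gives a pencil of polynomials without a common root, so the generic member has simple roots. Thus $z$ is elliptic for generic solutions, unless $H=U(2)$ and $\kappa=1/4$.

The polynomials $r_k^N$ are invariant under simultaneous rotations of $u'$ and $y'$. Along a solution they are therefore polynomials in $z$ and $\dot z$, and Lemma~\ref{elliptic} applies.

In the remaining case, let $\fk$ be the subalgebra spanned by $U_3$, $U_1-\sqrt3V_1$, $U_2-\sqrt3V_2$. For $u_3=0$ we have
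\[
4|p_\fk|^2=|u'-\sqrt3y'|^2=\mathcal C_1-\sqrt3\,\mathcal C_2+4|y'|^2+z^2 .
\]
Since $\la A^{-1}p,p\ra=\mathcal C_1+(a-1)(|y'|^2+z^2/4)$, the orbit $N$ is two-step, and Lemma~\ref{hered} applies.

\smallskip
\emph{Step 3: the integral $I$.} Substituting \eqref{g2red} into $I$ and differentiating, we obtain
\[
\dot I=\frac{2\omega(c-a)}c\,(u_1y_2-u_2y_1)\Big(\omega(a^2-3ac+3c)y_3+(a-1)(ac+a-c)u_3\Big).
\]
By continuity, this also holds for $a=1$. As $I$ is an integral, $3c(a-1)=a^2$. If $H=T$, then $a,c>0$, so $a>1$ and the coefficient of $u_3$ does not vanish. Hence $H=U(2)$. With $x=3/a$ and $\nu=3/c$, our equation becomes
\[
\nu=x(3-x),\qquad x\ne0,3 .
\]

\smallskip
\emph{Step 4: $x=1$.} We expand $r_1^N$ and $r_2^N$ near $Z=\sqrt3V_3$. All curvatures in this step are those of $N$. For $w=(\xi,\eta)$ and $i=1,2$, put $w_i=\xi U_i+\sqrt3\eta V_i$. Then $(Z,Z)=\nu$ and $(w,w):=(w_i,w_i)=\xi^2+x\eta^2$. Let $\mathsf J$ be the rotation $w_1\mapsto w_2\mapsto-w_1$. For $X=Z$, the operators of Lemma~\ref{jacobi} on $Z^\perp$ are
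\[
D=\begin{pmatrix}0&3\\1&2\end{pmatrix}\otimes\mathsf J,\qquad
S=\frac{3-x}{2x}\begin{pmatrix}0&-x(1+x)\\1-x&-2x\end{pmatrix}\otimes\mathsf J,\qquad P=0 .
\]
Hence $R_Zw_i=(\rho w)_i$, where
\[
\rho=\frac{3-x}{4x}\begin{pmatrix}3-3x+5x^2-x^3&x(-2+8x-2x^2)\\-2+8x-2x^2&-9+17x-3x^2-x^3\end{pmatrix}.
\]
The vectors $U_1$, $V_1$ are tangent to a flat totally geodesic torus, so $R_{w_1}\tilde w_1=0$ for all $\tilde w=(\tilde\xi,\tilde\eta)$. Define an operator $K_w$ on $\mathbb R^2$, symmetric for $(\cdot,\cdot)$, by $(K_w\tilde w,\tilde w)=(R_{w_1}\tilde w_2,\tilde w_2)$. We have
\[
[w_1,\tilde w_2]=(\xi\tilde\xi+3\eta\tilde\eta)U_3+(\xi\tilde\eta+\eta\tilde\xi+2\eta\tilde\eta)Z,
\]
and the sectional curvature formula \cite[7.30]{Bes} gives
\begin{multline*}
(K_w\tilde w,\tilde w)=\xi^2\tilde\xi^2+(3x^2-2x)\eta^2\tilde\eta^2+3(1-x)^2\eta\tilde\eta(\xi\tilde\eta+\eta\tilde\xi)\\
+\frac{3+5x-7x^2+3x^3}{4x}(\xi^2\tilde\eta^2+\eta^2\tilde\xi^2)+\frac{-3+13x-5x^2+3x^3}{2x}\,\xi\eta\tilde\xi\tilde\eta .
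\end{multline*}

Write $R_{Z+w_1}=R_Z+R'+R_{w_1}$. The automorphism $\Ad(\exp\pi U_3)$ shows that $R'$ interchanges $\mathbb RZ$ and $Z^\perp$. The identity $R_vv=0$ gives $R'Z=-R_Zw_1$. So $\tr R'^2=2(\rho w,\rho w)/\nu$. For $k=1,2$ and $v=\zeta Z+w_1+\tilde w_2$ it follows that
\begin{equation}\label{expand}
r_k^N(v)-2\tr\rho^k\cdot\Big(\frac{(v,v)}\nu\Big)^k=\frac k\nu\,\zeta^{2k-2}\big(Q_k(w)+Q_k(\tilde w)\big)+O\big((|w|+|\tilde w|)^4\big),
\end{equation}
where
\[
Q_k(w)=(\rho^kw,w)-2\tr\rho^k\cdot(w,w)+\nu\tr(\rho^{k-1}K_w).
\]
There is no term bilinear in $w$ and $\tilde w$. This is because the left-hand side is invariant under $\exp(\mathbb RU_3)$ and under the automorphism which changes the signs of the basis vectors with indices $2$ and $3$.

By \eqref{g2red}, the time derivatives of $\xi^2+\tilde\xi^2$, $\xi\eta+\tilde\xi\tilde\eta$ and $\eta^2+\tilde\eta^2$ are the products of a common non-zero multiple of $\zeta(\xi\tilde\eta-\eta\tilde\xi)$ with the numbers
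\[
\ell(\xi^2)=x^2(x-2),\qquad \ell(\xi\eta)=x(x-2),\qquad \ell(\eta^2)=-(x^2-3x+3).
\]
Extend $\ell$ linearly to quadratic forms in $w$. The left-hand side of \eqref{expand} is an integral, and $\dot\zeta$ is quadratic in $(w,\tilde w)$. Hence $\ell(Q_1)=\ell(Q_2)=0$. Substitution of $\rho$ and $K_w$ gives
\begin{align*}
\ell(Q_1)&=\tfrac12(3-x)(x-1)^2(7x^2-14x-9),\\
\ell(Q_2)&=\frac{(3-x)^2(x-1)^2}{8x}\,(135-171x-114x^2+58x^3+43x^4-15x^5).
\end{align*}
The quadratic factor is primitive and irreducible over $\mathbb Q$. By Gauss's lemma it does not divide the quintic factor, since $7\nmid15$. So they have no common root, and $x=1$.

Thus $a=3$ and $c=3/2$, and the values on the three isotropy summands are in the ratio $1:2:3$. This is the invariant K\"ahler metric of $G_2/U(2)$, which is the symmetric metric of the quadric, see \cite{Ker}.
\end{proof}

\section{Spaces with non-zero Euler characteristic}\label{final}

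\subsection{Basic facts}\label{basic}

The following is a standard application of the Chern--Gauss--Bonnet theorem.

\begin{lemma}\label{euler-char}
Let $M$ be a closed connected locally homogeneous Riemannian manifold with $\chi(M)\ne0$. Then its universal cover is a Riemannian product of homogeneous spaces $G_i/H_i$, where $\fg_i^{\mathbb C}$ is simple, $H_i$ is compact and connected, and $\fh_i$ contains a Cartan subalgebra of $\fg_i$.
\end{lemma}

\begin{proof}
The universal cover is homogeneous \cite{Sin}. Write it as $G/H$, where $G$ is the connected isometry group. The Killing form of $\fg$ is negative definite on $\fh$. Let $\fm$ be the orthogonal complement of $\fh$. The canonical connection of this decomposition is metric and is invariant under all isometries, so it descends to $M$. Its curvature is $(X,Y)\mapsto-\ad[X,Y]_\fh$, and its Euler form is not zero.

The kernel of the Killing form is an ideal contained in $\fm$. The curvature vanishes when $X$ lies in this ideal. Since the Euler form has top degree, the ideal is zero, and $\fg$ is semisimple.

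Let $\ft$ be a maximal abelian subalgebra of $\fh$. If $\ft$ annihilated a non-zero vector of $\fm$, the Pfaffian of the isotropy representation would vanish on $\ft$, hence on $\fh$, and the Euler form would be zero. So $\ft$ is a Cartan subalgebra of $\fg$. In particular, no simple ideal of $\fg$ is complex. The root planes are pairwise inequivalent $\ft$-modules, so $\fh$ and the metric split according to the simple ideals of $\fg$.
\end{proof}

Consider one factor $G/H$. Each root plane is compact or non-compact, and the corresponding signs define a homomorphism from the root lattice to $\{\pm1\}$. Relative to minus the Killing form, the metric endomorphism $A$ is negative exactly on the non-compact planes. Multiplying these planes by $\sqrt{-1}$ gives the compact form of $\fg$. It contains $\fh$, and the same operator $A$ defines a metric satisfying (S) on the associated compact homogeneous space. We call this space the {\bf compact form} of the factor.

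The vector field \eqref{euler}, the polynomials $r_k$ and the Taylor coefficients of $\theta$, extended to $\fm^{\mathbb C}$, depend only on $(\fg^{\mathbb C},\fh^{\mathbb C},A)$. Hence a factor is admissible if and only if its compact form is.

\subsection{The main theorem}

The spaces $M_1$ and $M_2$ fibre over $S^{2n}$ and $\mathbb HP^{n-1}$. Their non-compact duals
\[
M_1^*=SO_0(2n,1)/U(n),\qquad M_2^*=Sp(1,n-1)/U(1)\cdot Sp(n-1)
\]
fibre over the real and the quaternionic hyperbolic space. Each of the four spaces has two isotropy summands and a two-parameter family of invariant Riemannian metrics.

\begin{theorem}\label{main}
Let $M$ be a closed connected locally homogeneous Riemannian manifold with $\chi(M)\ne0$, and let $\widetilde M$ be its universal cover. The following conditions are equivalent:
\begin{enumerate}
\item[$a)$] $M$ is a D'Atri space;
\item[$b)$] $M$ is a $\fC$-space;
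\item[$c)$] $\widetilde M$ is a GO-manifold;
\item[$d)$] $\widetilde M$ is a Riemannian product in which each factor is a normal homogeneous space of a compact simple Lie group, a symmetric space of non-compact type, or one of the spaces $M_1$, $M_2$, $M_1^*$, $M_2^*$, $n\ge2$, with an arbitrary invariant metric.
\end{enumerate}
\end{theorem}

\subsection{Proof of the main theorem}

The theorem will follow from the next proposition, in which $G$ need not be the full isometry group.

\begin{proposition}\label{roots}
Let $G$ be compact and simple, and let $H$ be a connected subgroup of maximal rank. Suppose that $G/H$ is admissible and satisfies {\rm(S)}, and that $A$ is not scalar. Then $G/H$ is $M_1$, $M_2$, or the quadric of Proposition~\ref{g2} with a multiple of its symmetric metric.
\end{proposition}

\begin{proof}
We may assume that $G\ne G_2$. Let $\fm_1$ be an eigenspace of $A$ and $\fm_2$ its complement in $\fm$. If $[\fm_1,\fm_2]=0$, then $\fm_1+[\fm_1,\fm_1]$ is a proper ideal, as observed in \cite{AN}. So there are two roots with different values whose sum is a root. This sum lies in $\mathcal R_M$. By Proposition~\ref{ab}, the subsystem that they span has type $B_2$. Its short roots have a common value $a$, one pair of its long roots lies in $\mathcal R_H$, and the other pair has a value $b\ne a$. In particular, $\mathcal R$ has type $B_n$, $C_n$ or $F_4$. In what follows we use Proposition~\ref{ab} without further mention.

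\smallskip
\emph{Type $B_n$.} We may assume that $\eps_1$, $\eps_2$ have value $a$, that $\eps_1+\eps_2$ has value $b$, and that $\eps_1-\eps_2\in\mathcal R_H$. Let $k\ge3$. The roots $\eps_1+\eps_k$ and $\eps_2-\eps_k$ cannot both lie in $\mathcal R_M$ and have value $a$, since they generate a system $A_2$ containing $\eps_1+\eps_2$. This excludes $\eps_k\in\mathcal R_H$.

The reflection in $\eps_1-\eps_2$ preserves $\mathcal R_H$ and maps $\eps_1\pm\eps_k$ to $\eps_2\pm\eps_k$. If neither of $\eps_1\pm\eps_k$ lay in $\mathcal R_H$, all four of these roots would have value $a$, which we have excluded. If both did, then $\eps_1+\eps_2$ would lie in $\mathcal R_H$. So, after changing the signs of some $\eps_k$, the system $\mathcal R_H$ contains all $\eps_i-\eps_j$. It is then invariant under permutations, and so contains no $\eps_i$ and no $\eps_i+\eps_j$. Thus $G/H=M_1$.

\smallskip
\emph{Type $C_n$.} We may assume that $\eps_1\pm\eps_2$ have value $a$, that $2\eps_1$ has value $b$, and that $2\eps_2\in\mathcal R_H$. For $k\ge3$, the roots $\eps_2\pm\eps_k$ lie both in $\mathcal R_H$ or both in $\mathcal R_M$. We claim that
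\begin{equation}\label{longroots}
2\eps_k\in\mathcal R_H\qquad\text{for all }k\ge3 .
\end{equation}
If this fails for some $k$, then $\eps_2\pm\eps_k\in\mathcal R_M$. The system $B_2$ in the span of $\eps_1$, $\eps_k$ has no long root in $\mathcal R_H$. So at least one of $\eps_1\pm\eps_k$ lies in $\mathcal R_M$, and its value is $b$. The relation $\eps_1\pm\eps_k=(\eps_1-\eps_2)+(\eps_2\pm\eps_k)$ in a system $A_2$ then gives $a=b$. This proves \eqref{longroots}.

It follows that $\eps_1\pm\eps_k\in\mathcal R_M$, since otherwise $2\eps_1\in\mathcal R_H$. Suppose that $\eps_2\pm\eps_k\in\mathcal R_M$ for some $k\ge3$. Then all short roots of the system $C_3$ in the span of $\eps_1$, $\eps_2$, $\eps_k$ have value $a$, and $a,b>0$ by (S). Up to scale, the orbit of this subsystem is the two-step space of Proposition~\ref{sp3} with $s=b/a$. This contradicts Lemma~\ref{hered}. Hence $\mathcal R_H=C_{n-1}$ and $G/H=M_2$.

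\smallskip
\emph{Type $F_4$.} In the standard coordinates, we may assume that our system $B_2$ lies in the span of $\eps_1$, $\eps_2$. The argument for type $B_n$, applied to the closed subsystem $B_4$, shows that exactly one of $\eps_3\pm\eps_4$ lies in $\mathcal R_H$. For either sign, the roots in the span of $\eps_1$, $\eps_2$, $\eps_3\pm\eps_4$ form a system $C_3$. By \eqref{longroots}, both of $\eps_3\pm\eps_4$ lie in $\mathcal R_H$. So this type does not occur.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The implication $c)\Rightarrow a)$ is the theorem of \cite{KV84}. The implication $c)\Rightarrow b)$ is immediate, since the Jacobi operators along an orbit of isometries are conjugate.

Assume $a)$ or $b)$. The factors in Lemma~\ref{euler-char} inherit this condition, so Proposition~\ref{roots} applies to their compact forms. If $A$ is a positive scalar, the factor is compact and normal. If $A$ is a negative scalar, all root planes of $\fm$ are non-compact, and the factor is symmetric of non-compact type.

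For the quadric, all values have the same sign. This sign is positive by (S), because three roots of $\mathcal R_M$ add up to zero. So the factor is a normal homogeneous space of $SO(7)$.

For $M_1$ and $M_2$, each long root of $\mathcal R_M$ is a sum of two short roots of equal value, so its value is positive. The factor is $M_i$ or $M_i^*$, according to the sign of the value of the short roots of $\mathcal R_M$. This proves $d)$.

Finally, assume $d)$. Normal homogeneous spaces and symmetric spaces are GO-spaces, and so are $M_1$ and $M_2$ with any invariant Riemannian metric \cite{AA,AN}. For the duals we argue as follows (cf.\ \cite{Wolf}). A space is a GO-space if and only if the field \eqref{euler} is tangent to the orbits of $H$. As $H$ is compact, this means that all $H$-invariant polynomials are integrals, a condition which passes to the complexification. With two isotropy summands, the field $[p,A^{-1}p]$ depends on the two values only through a constant factor. So the condition holds for values of either sign, and $M_1^*$, $M_2^*$ are GO-spaces. A product of GO-spaces is a GO-space, which gives $c)$.
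\end{proof}

\begin{remark}
The list of \cite{AN} follows from Proposition~\ref{roots}, since a GO-space is a $\fC$-space. The quadric is absent from that list because it is not a GO-space of the group $G_2$: by \eqref{g2red}, the squared norm of the component of $p$ in the long root planes is not an integral.
\end{remark}

\begin{remark}
Proposition~\ref{sp3} gives a one-parameter family of compact simply connected homogeneous Riemannian manifolds of dimension $14$ with $\chi>0$ which satisfy $L_3$ and $L_5$ but are neither D'Atri spaces nor $\fC$-spaces. So these two conditions cannot replace $a)$ in Theorem~\ref{main}.
\end{remark}

\begin{remark}
We have not settled whether every compact, globally homogeneous D'Atri space or $\fC$-space with $\chi=0$ is a GO-manifold. The results of Section~\ref{tg} hold in that setting, but the reduction to root subsystems does not.
\end{remark}

\end{document}
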